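# The graph eikonal error bound by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadili, Forcadel, Nguyen and Zantout bounded the error between the time-dependent eikonal equation and its graph approximation by $O(\varepsilon^{\min(\nu,1/2)})$. We prove this bound by one induction on the time step, based on the formula for the variance of a two-point distribution. The induction treats both signs of the error at once, and it covers both the Euler scheme and continuous time. From viscosity theory we use only the definition of a solution. The proof also removes the term $\Delta t/\varepsilon$ from the known Euler bound. Finally, we show that the printed theorem needs two corrections, both implicit in its original proof.

## 1. Setting and results

### The equations

Let $\Omega\subset\mathbb R^m$ be compact and $\Gamma\subset\Omega$ closed, with $D=\Omega\setminus\Gamma$ open in $\mathbb R^m$. Write $d(x)=\operatorname{dist}(x,\Gamma)$. Since $\partial D\subset\Gamma$, a segment or ball that meets $\Omega$ and misses $\Gamma$ lies in $D$.

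Let $P\ge0$ be $L_P$-Lipschitz on $D$, and let $\psi$ be $L_\psi$-Lipschitz on $\Omega$. The continuum problem is
$$
\partial_tf+|\nabla f|=P\ \text{ in }D\times(0,T),\qquad f=\psi\ \text{ on }\Gamma\text{ and at }t=0. \tag{1}
$$
A *solution* is a continuous function on $\Omega\times[0,T]$ that takes these data and satisfies the equation in the viscosity sense. That is, if $\varphi$ is $C^1$ and $f-\varphi$ has a local maximum (minimum) at a point of $D\times(0,T)$, then $\partial_t\varphi+|\nabla\varphi|\le P$ (respectively $\ge P$) there.

The kernel $g\ge0$ is bounded, vanishes beyond $r_g$, and satisfies $g\ge c_g>0$ on $[0,a]$, where $a>0$. The maximum $C_g=\max_s sg(s)$ is attained at a point $s_*$. We assume that $g$ is $L_g$-Lipschitz on a closed interval $I_g\subset[0,r_g]$ of positive length containing $s_*$. This is all we need of the Lipschitz hypothesis (H.9) of [1], whose proof applies that hypothesis to all pairs of radii.

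Let $V\subset\Omega$ be finite, and let $\emptyset\ne B\subset V$ with $V\setminus B\subset D$. These sets are called $\tilde\Omega$ and $\tilde\Gamma$ in [1]. Put
$$
J(u,v)=\frac{g(|u-v|/\varepsilon)}{\varepsilon C_g},\qquad Hw(u)=\max_{v\in V}J(u,v)\big(w(u)-w(v)\big).
$$
The graph problem is
$$
\partial_tF+HF=\tilde P\ \text{ on }V\setminus B,\qquad F=\tilde\psi\ \text{ on }B\text{ and at }t=0. \tag{2}
$$
This is a finite system of ODEs with globally Lipschitz right-hand side. Its classical solution is the viscosity solution considered in [1], because a continuous viscosity solution of $y'=k(t)$, with $k$ continuous, is a primitive of $k$.

The forward Euler scheme with step $\tau$ is $F(\cdot,t_n)=F^n=S^n\tilde\psi$, where $t_n=n\tau\le T$ and
$$
Sw=w-\tau Hw+\tau\tilde P\ \text{ on }V\setminus B,\qquad Sw=w\ \text{ on }B. \tag{3}
$$
As in [1], we impose the CFL condition $0<\tau\le\varepsilon C_g/\sup g$.

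Throughout, $\nu>0$ and $0<\varepsilon\le\min\{1,(2r_g)^{-2}\}$. We write
$$
\alpha=\min\{\nu,\tfrac12\},\qquad h=\frac{a\varepsilon^{1+\nu}}{4\sqrt m},\qquad e_P=\max_{V\setminus B}|P-\tilde P|,\qquad e_\psi=\max_V|\psi-\tilde\psi|.
$$

### What was known

Under its hypotheses (H.1)–(H.12), Theorem 3.1 of [1] states that the solution of (2) satisfies
$$
|F-f|\le K(T+1)(\varepsilon^\alpha+e_P)+e_\psi+K\,d_H(\Gamma,B),
$$
where $d_H$ is the Hausdorff distance. Theorem 3.2 treats the Euler scheme when $d_H(\Gamma,B)=O(\varepsilon^\alpha)$, with the additional error $K(T+1)(\tau^{1/2}+\tau/\varepsilon)$. Theorem 4.3 applies this to random graphs.

The proof first develops comparison principles, Perron's method and space and time regularity for both equations. It then runs the Crandall–Lions doubling argument [3] in space and time, separately for each sign and each scheme. The sequel [2] follows the same plan on geodesically convex manifolds. I know of no other proof. Rates for related stationary problems appear in [8, 9].

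### Results

**Theorem 1.** *Let $f$ solve (1). Assume the following, for some $L_b,\kappa,\delta\ge0$.*

- **(A1)** *Every $x\in\Omega$ with $d(x)\ge h$ lies within $h$ of $V$.*
- **(A2)** *There is an $L_b$-Lipschitz function $\tilde\psi_b\le\tilde\psi$ on $V$, equal to $\tilde\psi$ on $B$, with $H\tilde\psi_b\le\tilde P$ on $V\setminus B$.*
- **(A3)** *We have $d\le\delta$ on $B$, and $\rho\le\kappa(d+\delta+\varepsilon^\alpha)$ on $V$. Here $\rho(u)$ is the length of a shortest chain of vertices from $u$ to $B$, where an edge $vv'$ has length $1/J(v,v')\in(0,\infty]$.*

*Then the solution of (2), at all times in $[0,T]$, and the Euler scheme (3), at all times $t_n$, satisfy*
$$
\max_V|F-f|\le K(T+1)\varepsilon^\alpha+K\delta+Te_P+e_\psi. \tag{4}
$$
*The constant $K$ depends only on $g$, $L_\psi$, $L_P$, $\|P\|_\infty$, $L_b$ and $\kappa$.*

With $\delta=d_H(\Gamma,B)$, inequality (4) implies the bounds of both Theorems 3.1 and 3.2 of [1]. Condition (A1) is weaker than (H.12), which requires every point of $\Omega$ to lie within $h$ of $V$. Condition (A2) is (H.11). As in those theorems, the solution $f$ is given. Hypotheses (H.5) and (H.10), which ensure its existence, play no role in our proof.

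**Two corrections to the printed statement.** Apart from the kernel parameters $a$ and $r_g$, the proof in [1] uses two things that its statement does not list.

1. The boundary case of its Theorem 2.15 uses the Lipschitz constant $L_b$ of the lower barrier.
2. The proof of its Lemma 2.16 asserts that any two vertices $u,v$ are joined by $O(1+|u-v|/\varepsilon)$ steps of size at most $a\varepsilon$. This assertion implies (A3), but it does not follow from (H.1)–(H.12).

Section 6 shows that the theorem is false if either item is simply omitted. It also shows that (A3) is *necessary* for the estimate, so (A3) costs no generality. In the usual settings it holds automatically.

**Corollary 2.** *Assume (H.12). Then (A3) holds with $\delta=d_H(\Gamma,B)$ in each of the following cases.*

1. *Any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $\Lambda|x-y|$. This includes convex sets and closures of connected Lipschitz domains. Here $\kappa=\kappa(g,\Lambda)$.*
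2. *The set $\Omega$ is arbitrary and $d_H(\Gamma,B)\le a\varepsilon/2$. Here $\kappa=\kappa(g)$.*

We also recover Theorem 4.3 of [1], without its restriction $\tau=o(\varepsilon)$.

**Corollary 3.** *Let $V$ consist of $N$ independent samples from a density that is at least $c_0>0$ on $\Omega$, and let $B=\{u\in V:d(u)\le2h\}$. Fix $\gamma>0$ and choose*
$$
\varepsilon^{1+\nu}=K_1\Big(\frac{(1+\gamma)\log N}{N}\Big)^{1/m},
$$
*with $K_1=K_1(m,a,c_0)$ as in Section 5. Assume (A2) with a fixed $L_b$. For large $N$, with probability at least $1-2^mN^{-1-2\gamma}$, both (2) and (3) satisfy*
$$
\max_V|F-f|\le K(T+1)\Big(\frac{(1+\gamma)\log N}{N}\Big)^{\frac{\alpha}{(1+\nu)m}}+Te_P+e_\psi .
$$
*Almost surely this holds for all but finitely many $N$. For $\nu=1/2$ the exponent is $1/(3m)$.*

### What is new

The contribution is the proof in Sections 2–4. It consists of four short lemmas and one induction. It needs no viscosity theory on the graph, no regularity estimate for $F$, no general comparison theorem and no doubling of the time variable. No result of [1] is used. The bound is also stronger than before, since it does not depend on $\tau$. In particular, the Euler scheme converges at the full rate even at the largest step allowed by the CFL condition.

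Several ideas are borrowed. Reading a monotone scheme as a controlled Markov chain is due to Kushner [4]; see also [7]. Our matching of graph moves with continuum moves is a one-step form of the extremal shift rule of Krasovskii and Subbotin [5], which Averboukh applied to Markov chains [6]. The quadratic penalty is that of [3]. Graph distances are used as comparison functions in [8].

## 2. Two facts about the continuum solution

In this section $\tau>0$ is arbitrary. The first lemma is a local form of the classical Hopf–Lax formula.

**Lemma 4.** *If $x\in\Omega$, $d(x)>2\tau$ and $0\le t\le T-\tau$, then*
$$
\Big|f(x,t+\tau)-\min_{|y-x|\le\tau}f(y,t)-\tau P(x)\Big|\le2L_P\tau^2 .
$$

*Proof.* Let $y_0$ attain the minimum. Put $\xi(s)=y_0+\frac s\tau(x-y_0)$ and $p_\pm=P(x)\pm2L_P\tau$. On the cylinder $|y-x|\le2\tau$, $0\le s\le\tau$, define for $\mu,k>0$
$$
\begin{aligned}
\varphi_+(y,s)&=f(y_0,t)+\mu+sp_++k|y-\xi(s)|^2,\\
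\varphi_-(y,s)&=f(y_0,t)-\mu+sp_--k\big(|y-x|+s-\tau\big)_+^2 .
\end{aligned}
$$
Both functions are $C^1$ for $s<\tau$. Since $|\xi'|\le1$,
$$
\partial_s\varphi_++|\nabla\varphi_+|\ge p_+\ge P(y),\qquad \partial_s\varphi_-+|\nabla\varphi_-|=p_-\le P(y).
$$

Fix $\mu$. For large $k$ we have $\varphi_-\le f(y,t+s)\le\varphi_+$ on the side and bottom of the cylinder. Indeed, on the side both squares are at least $\tau^2$. On the bottom each inequality is strict where its square vanishes, so compactness applies.

Let $\mu'>0$. By the definition of a solution, $f(y,t+s)-\varphi_+-\mu'/(\tau-s)$ has no interior maximum, and $f(y,t+s)-\varphi_-+\mu'/(\tau-s)$ has no interior minimum. Letting $\mu'\to0$ gives $\varphi_-\le f(y,t+s)\le\varphi_+$ on the whole cylinder. Evaluate at $(y,s)=(x,\tau)$, where both squares vanish, and let $\mu\to0$. ∎

**Lemma 5.** *Each $f(\cdot,t)$ is $L$-Lipschitz on $\Omega$, where $L=1+L_\psi+\|P\|_\infty$.*

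*Proof.* We first show that
$$
f(x,s)-f(x,t)\le L_\psi(t-s)\qquad\text{for }s\le t. \tag{5}
$$
Write $f^k=f(\cdot,k\tau)$, and let $\omega$ be the maximum of $|f-\psi|$ on $\{x\in\Omega:d(x)\le2\tau\}\times[0,T]$. We prove by induction on $k\le T/\tau$ that
$$
f^j-f^k\le L_\psi(k-j)\tau+2\omega+4kL_P\tau^2\qquad\text{for }0\le j\le k .
$$
This is clear if $k=0$, and at points where $d\le2\tau$. At any other point $x$, let $y$ minimize $f^{k-1}$ over $|y-x|\le\tau$. Lemma 4 and $P\ge0$ give
$$
f^j(x)-f^k(x)\le
\begin{cases}
f^{j-1}(y)-f^{k-1}(y)+4L_P\tau^2,& j\ge1,\\
f^{0}(y)-f^{k-1}(y)+L_\psi\tau+2L_P\tau^2,& j=0.
\end{cases}
$$
This closes the induction. As $\tau\to0$ we have $\omega\to0$ by continuity, and (5) follows.

Now let $t<T$, let $x,y\in D$ be close, and put $\tau=|x-y|$. By (5) and Lemma 4,
$$
f(x,t)\le f(x,t+\tau)+L_\psi\tau\le f(y,t)+L\tau .
$$
Thus $f(\cdot,t)$ is $L$-Lipschitz along segments in $D$. If a segment with endpoints in $\Omega$ meets $\Gamma$, cut it at its first and last points in $\Gamma$. The two outer pieces lie in $D$ apart from the cut points, and $f=\psi$ at the cut points. This proves the lemma for $t<T$, and continuity gives $t=T$. ∎

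## 3. Two facts about the scheme

From now on $\tau$ is the Euler step. Put $r=r_g\varepsilon$ and $\sigma=\sqrt\varepsilon$. Since $C_g\le r_g\sup g$ and $a\le r_g$, our assumptions give
$$
\tau\le r,\qquad h\le r,\qquad 2r\le\sigma .
$$
Define the *jump probability* and the *velocity* of an edge by
$$
\lambda_{uv}=\tau J(u,v),\qquad b_{uv}=J(u,v)(v-u).
$$
The CFL condition gives $0\le\lambda_{uv}\le1$, and the definition of $C_g$ gives $|b_{uv}|\le1$. Both quantities vanish if $|u-v|>r$. For $u\notin B$, the scheme reads
$$
Sw(u)=\min_{v\in V}\big[(1-\lambda_{uv})w(u)+\lambda_{uv}w(v)\big]+\tau\tilde P(u). \tag{6}
$$
Hence $S$ preserves order and commutes with adding constants.

**Lemma 6 (unit velocities are nearly available).** *Let $u\in V$ with $d(u)>2r$, and let $|q|=1$. Then some $v\in V$ satisfies $|b_{uv}-q|\le\theta$, where $\theta=C\varepsilon^\nu$ and $C$ depends only on $g$.*

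*Proof.* Put $k=h/\varepsilon\le a\varepsilon^\nu$. If $2k>|I_g|$, take $v=u$, so that $|b_{uv}-q|=1<2k/|I_g|$.

Otherwise choose $s$ with $s_*\in[s-k,s+k]\subset I_g$. By (A1) there is a vertex $v$ within $h$ of $u+\varepsilon sq$. Then $\zeta=(v-u)/\varepsilon$ satisfies $|\zeta|\in I_g$ and $|\zeta-s_*q|\le2k$. Therefore
$$
C_g|b_{uv}-q|=\big|g(|\zeta|)\zeta-g(s_*)s_*q\big|\le2k(\sup g+L_gr_g).\qquad∎
$$

**Lemma 7 (the error near the boundary).** *For all $u\in V$,*
$$
|F^n(u)-f(u,t_n)|\le e_\psi+t_ne_P+(L+L_b)\rho(u)+2Ld(u).
$$

*Proof.* Lemma 5 gives $|f-\psi|\le2Ld$, so it suffices to compare $F^n$ with $\psi$.

Let $W=\psi+L\rho$. If $u\notin B$ and $uv$ is the first edge of a shortest chain from $u$ to $B$, then $J(u,v)(\rho(u)-\rho(v))=1$. Since $J(u,v)|u-v|\le1$, we get $HW(u)\ge L-L_\psi\ge P(u)$. Thus $SW\le W+\tau e_P$, and monotonicity gives
$$
F^n\le\psi+L\rho+e_\psi+t_ne_P .
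$$

By (A2), $S\tilde\psi_b\ge\tilde\psi_b$, so $F^n\ge\tilde\psi_b$. The endpoint $u'\in B$ of a shortest chain from $u$ satisfies $|u-u'|\le\rho(u)$. Hence
$$
F^n(u)\ge\tilde\psi(u')-L_b\rho(u)\ge\psi(u)-e_\psi-(L_\psi+L_b)\rho(u).\qquad∎
$$

## 4. Proof of Theorem 1

Write $f^n=f(\cdot,t_n)$ and define
$$
E_n=\max_{u\in V,\ x\in\Omega}\Big\{|F^n(u)-f^n(x)|-\frac L\sigma|u-x|^2\Big\}.
$$
Taking $x=u$ shows that $E_n\ge\max_V|F^n-f^n|$. We prove by induction that
$$
E_n\le e_\psi+\beta+t_n(e_P+\eta), \tag{7}
$$
where
$$
\beta=L\sigma+\max_{u\in V:\ d(u)\le2\sigma+\delta}\big[(L+L_b)\rho(u)+2Ld(u)\big],\qquad
\eta=2L\theta+\frac{5Lr}\sigma+2L_P\sigma .
$$
We have $\eta\le K\varepsilon^\alpha$, and (A3) gives $\beta\le K(\varepsilon^\alpha+\delta)$. So (7) implies (4) for the Euler scheme.

Let $(u,x)$ attain $E_n$, and put $z=u-x$. By Lemma 5,
$$
0\le E_n-|F^n(u)-f^n(u)|\le L|z|-\frac L\sigma|z|^2 .
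$$
Hence $|z|\le\sigma$ and $E_n\le|F^n(u)-f^n(u)|+L\sigma$. This proves (7) if $n=0$. With Lemma 7, it also proves (7) if $d(u)\le2\sigma+\delta$.

In the remaining case $n\ge1$, $u\notin B$, $d(u)>2r$ and $d(x)>\sigma\ge2\tau$. For $v\in V$ and $c\in\mathbb R^m$ with $|c|\le1$, put
$$
A_v=(1-\lambda_{uv})F^{n-1}(u)+\lambda_{uv}F^{n-1}(v),\qquad Z_c=f^{n-1}(x+\tau c).
$$
By (6) and Lemma 4,
$$
|F^n(u)-f^n(x)|\le\big|\min_vA_v-\min_cZ_c\big|+\tau(e_P+2L_P\sigma). \tag{8}
$$
With $y=x+\tau c$ and $\lambda=\lambda_{uv}$, the variance identity gives
$$
\begin{aligned}
(1-\lambda)|u-y|^2+\lambda|v-y|^2
&=|z+\tau(b_{uv}-c)|^2+\lambda(1-\lambda)|v-u|^2\\
&\le|z|^2+2\tau\,z\cdot(b_{uv}-c)+5\tau r .
\end{aligned} \tag{9}
$$
Here we used $\tau^2|b_{uv}-c|^2\le4\tau r$ and $\lambda|v-u|^2\le\tau r$.

Call $v$ and $c$ *matched* if $z\cdot(b_{uv}-c)\le\theta\sigma$. Apply the definition of $E_{n-1}$ to the pairs $(u,y)$ and $(v,y)$, average with weights $1-\lambda$ and $\lambda$, and use (9). For a matched pair this gives
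$$
|A_v-Z_c|\le E_{n-1}+\frac L\sigma|z|^2+\tau\Big(2L\theta+\frac{5Lr}\sigma\Big). \tag{10}
$$

Every $v$ has a match, namely $c=b_{uv}$. Every $c$ also has a match. This is trivial if $z=0$. Otherwise take $v$ from Lemma 6 with $q=-z/|z|$, so that
$$
z\cdot(b_{uv}-c)\le-|z|+\theta|z|+|z|\le\theta\sigma .
$$
Consequently the right side of (10) also bounds $|\min_vA_v-\min_cZ_c|$. Inserting this in (8) and subtracting $\frac L\sigma|z|^2$ yields
$$
E_n\le E_{n-1}+\tau(e_P+\eta).
$$
This completes the induction.

The bound (4) does not depend on $\tau$. For fixed $t\in(0,T]$, take $\tau=t/n$ and let $n\to\infty$. Euler's method converges for the globally Lipschitz ODE (2), so its solution also satisfies (4). ∎

## 5. Proofs of the corollaries

Suppose a path of length $\ell$ starts at $u\in V$, stays within $h$ of $V$, and ends within $a\varepsilon/2$ of $B$. Then
$$
\rho(u)\le\frac{C_g}{c_g}\Big(\frac{2\ell}a+2\varepsilon\Big). \tag{11}
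$$
To see this, cut the path into at most $2\ell/(a\varepsilon)+1$ pieces of length at most $a\varepsilon/2$. Replace the endpoints of the pieces by nearest vertices, and append the nearby point of $B$. Since $h\le a\varepsilon/4$, consecutive vertices are within $a\varepsilon$. Each edge therefore has $1/J\le\varepsilon C_g/c_g$.

**Proof of Corollary 2.** Join $u$ by a segment to a nearest point of $\Gamma$. This segment lies in $\Omega$. In case 2, apply (11) with $\ell=d(u)$. In case 1, continue inside $\Omega$ to a nearest point of $B$, and apply (11) with $\ell\le d(u)+\Lambda\delta$. ∎

**Proof of Corollary 3.** First, (A1) implies (A3) with $\delta=2h$ and $\kappa=\kappa(g)$. Indeed, from $u\notin B$, move straight towards a nearest point of $\Gamma$ and stop where $d=h$. By (A1) this segment stays within $h$ of $V$. A vertex within $h$ of its endpoint belongs to $B$, so (11) applies with $\ell\le d(u)$.

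It remains to estimate the probability of (A1). Let $\omega_m$ be the volume of the unit ball, and put $p=c_0\omega_m(h/2)^m$. Take a maximal $h/2$-separated subset of $\{x\in\Omega:d(x)\ge h\}$. The open balls of radius $h/4$ about its points are disjoint, and each has probability at least $2^{-m}p$. So there are at most $2^m/p$ points.

If every concentric ball of radius $h/2$ contains a vertex, then (A1) holds. These balls lie in $D$, so (A1) fails with probability at most $2^mp^{-1}e^{-Np}$. Choose
$$
K_1=\frac{8\sqrt m}{a}\Big(\frac2{c_0\omega_m}\Big)^{1/m}.
$$
Then $Np=2(1+\gamma)\log N$, and the failure probability is at most $2^mN^{-1-2\gamma}$ for $N\ge2$. Apply Theorem 1 and the Borel–Cantelli lemma. ∎

## 6. Why the two corrections are needed

Nothing above depends on this section.

### 6.1. Condition (A3) is necessary

Take $P=\tilde P=1$ and $\psi=\tilde\psi=0$. Then (H.10) and (H.11) hold with the zero function, and $f=\min(t,d)$.

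The function $w=\min(\rho,T)$ vanishes on $B$ and satisfies $Hw\le1$. Hence $G^n=t_nw/(2T)$ satisfies $SG^n\ge G^{n+1}$ for $t_n\le T$. By monotonicity,
$$
F(u,T)\ge\tfrac12\min\{\rho(u),T\} \tag{12}
$$
for the Euler scheme with $T/\tau$ an integer. In the limit, (12) also holds for (2).

Suppose that the estimate of [1] holds for these data and all $T$, with $\delta=d_H(\Gamma,B)$, and that $\varepsilon$ is small enough that $K\varepsilon^\alpha\le1/4$. For every finite $T\le\rho(u)$, inequality (12) then gives
$$
T/4\le d(u)+K\varepsilon^\alpha+K\delta .
$$
Thus (A3) holds with $\kappa=4\max\{1,K\}$.

### 6.2. Condition (A3) does not follow from (H.1)–(H.12)

Keep these data, and take $\nu=1/2$ and $T=1$. Let $\Omega\subset\mathbb R^2$ be the union of the closed unit discs centred at $(0,\pm1)$, and let $\Gamma=\partial\Omega$.

Put $s=\varepsilon^{1/4}$. Let $x_0$ be the point of the upper circle near the origin with first coordinate $2s$. Let $U$ be the open disc of radius $s$ about $x_0$, and let $A$ be the part of the upper circle in $U$. Choose $V$ very fine in $\Omega\setminus A$, with $B=V\cap\Gamma$ very fine in $\Gamma\setminus A$. All of (H.1)–(H.12) hold. The gap between $A$ and the lower circle is $O(s^2)$, so $d_H(\Gamma,B)=O(\sqrt\varepsilon)$.

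For small $\varepsilon$, points of the upper disc in $U$ have height at least $s^2/2>r$, so no edge joins them to the lower disc. A chain from a vertex $u$ within $h$ of $x_0$ must therefore leave $U$ to reach $B$. This gives $\rho(u)\ge s-h$. By (12),
$$
F(u,1)-f(u,1)\ge\tfrac12(s-h)-h\sim\tfrac12\varepsilon^{1/4}.
$$
The printed theorem would give $O(\varepsilon^{1/2})$. It therefore fails here, even if $K$ may depend on $\Omega$.

### 6.3. The constant $L_b$ cannot simply be dropped

Let $\Omega=[0,1]$, $P=\tilde P=0$ and $\phi(x)=\min(x,1-x)$. Take a uniform grid $V'$ of mesh at most $h$ containing $0$, $\frac12$ and $1$. Let $D$ be a union of tiny open intervals centred at the interior grid points. Let $\psi=\tilde\psi\ge0$ be $2$-Lipschitz, equal to $\phi$ on $V'$, and constant on each of these intervals. Then $f=\psi$.

Let $B$ consist of $0$, $1$ and the midpoints of the grid cells, and put $V=V'\cup B$. Then $d_H(\Gamma,B)\le h$. All of (H.1)–(H.12) hold; in (H.11), take $\tilde\psi_b=\psi$ on $B$ and $\tilde\psi_b=0$ on $V\setminus B$.

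Deleting the midpoints can only decrease $H$. Thus $F\le F'$ on $V'$, where $F'$ solves the graph problem on $V'$ with boundary $\{0,1\}$. The continuum solution with boundary $\{0,1\}$ and data $\phi$ is $(\phi-t)_+$. Theorem 1, applied to $F'$ with the zero barrier, gives
$$
F(\tfrac12,\tfrac12)\le F'(\tfrac12,\tfrac12)=O(\varepsilon^\alpha),\qquad\text{whereas}\qquad f(\tfrac12,\tfrac12)=\tfrac12 .
$$
Every quantity on which the printed constant depends stays bounded in this example. So $K$ must also depend on $L_b$ or on the shape of $\Gamma$.

### 6.4. When $L_b$ can be dropped

Suppose that $\Omega$ is convex and $\Gamma$ has measure zero. Hypothesis (H.10) supplies a Lipschitz function $\psi_b\le\psi$, equal to $\psi$ on $\Gamma$, with $|\nabla\psi_b|\le P$ almost everywhere in $\Omega$.

For $u\in V\setminus B$, this function is $(P(u)+L_Pr)$-Lipschitz on the convex set $\{y\in\Omega:|y-u|\le r\}$. Hence $H\psi_b\le P+L_Pr$ on $V\setminus B$, and monotonicity gives
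$$
F^n\ge\psi_b-e_\psi-t_n(e_P+L_Pr)\ge\psi-Ld-e_\psi-t_n(e_P+L_Pr).
$$
Use this in place of the lower bound in Lemma 7. Since $L_Pr\le\eta$, the induction (7) goes through with $L\rho+3Ld$ as the bracket in $\beta$.

In this setting, therefore, the hypotheses of [1] give (4) with $\delta=d_H(\Gamma,B)$ and with $K$ depending only on $g$, $L_\psi$, $L_P$ and $\|P\|_\infty$. Hypothesis (H.11) is not needed.
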